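\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\E}{{\rm E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the central limit theorem for Wasserstein's variations\\ in deformation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal Wasserstein variation among warped versions of several distributions on the line measures how far they are from a deformation model. Its central limit theorem, due to del Barrio, Gordaliza, Lescornel and Loubes, was obtained from weighted strong approximations of quantile processes. We give a short proof based on an exact expansion in terms of distribution functions, an elementary inequality and the central limit theorem in Hilbert space. It needs no density, and no smoothness of the warping functions beyond a Lipschitz bound. We also prove the companion limit theorem for semiparametric models without strong approximations.
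\end{abstract}

\end{frontmatter}

\section{Introduction\label{s:intro}}

Samples that describe the same phenomenon are often recorded on different scales. Each laboratory or instrument distorts the measurements in its own way, and the distributions have to be aligned before they are pooled or compared. An alignment is meaningful only if the distortions that it can undo account for the differences between the samples, and this has to be checked from the data.

A deformation model makes the question precise. One observes $J$ independent samples $X_{1,j},\ldots,X_{n,j}$ from laws $\mu_j$ on the line, and fixes classes $\G_j$ of increasing warping functions. The model holds if, for some $\varphi_j\in\G_j$, all the variables $\varphi_j(X_{i,j})$ have the same law. The Wasserstein distance was used for questions of this kind in \cite{MunkCzado,FreitagMunk}. Del Barrio, Gordaliza, Lescornel and Loubes \cite{BGLL}, continuing \cite{BLL}, measure the lack of fit by the minimal alignment cost, that is, the smallest spread of the warped laws around their barycenter. Their main result, Theorem~4 in \cite{BGLL}, is a Central Limit Theorem for the empirical version of this cost. Their Theorem~6 gives the limit at the next order when a parametric model holds.

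The proof in \cite{BGLL} works with quantile functions. It couples the quantile processes with Brownian bridges through the weighted approximations of \cite{CsorgoHorvath}, removes the tails, linearizes the warping functions and calls on a separate estimate for $W_2^2(\mu_{n,j},\mu_j)$. Other methods have been developed since for related problems. The Efron--Stein inequality gives limit theorems for a fixed transportation cost centered at its expectation \cite{BL,BGL}. In \cite{BGL} and in the survey \cite{Survey}, centering at the population value then requires conditions on the densities and a return to quantile processes. The closest general result, in \cite{HMWM}, treats an infimum over a family of costs by duality and Donsker classes, but on compact spaces. The quantile map itself is differentiated in $L^1$ in \cite{Kaji,BeareKaji}.

Our proof does not linearize quantile functions. We write the variation as a double integral of distribution functions, using a representation of $W_2^2$ that can be found in Section~2 of \cite{BobkovLedoux} and is related to Hoeffding's covariance identity \cite{Hoeffding}. The only nonlinearity left is a positive part, and the error made in linearizing it is a kernel that \emph{does not depend on the warping functions}. An inequality between four real numbers dominates this kernel. A single application of dominated convergence then disposes of the remainder, uniformly over the class. The rest is standard: we view the empirical process in an $L^1$ space, as in \cite{BGM,Kaji}, and we pass to the minimum as in \cite{Shapiro,BGLL}.

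The plan is as follows. Section~\ref{sec:2} recalls the definitions. Section~\ref{sec:3} states the Central Limit Theorem, under weaker assumptions than in \cite{BGLL}, and the deterministic result behind it. Section~\ref{sec:4}, which is independent of Section~\ref{sec:3}, deals with semiparametric models. All proofs are in the Appendix, and none of them uses a result from \cite{BGLL}.

\section{Wasserstein variation and minimal alignment cost\label{sec:2}}

Let $\mu_1,\ldots,\mu_J$ be probabilities on $\R$ with finite second moments and distribution functions $F_1,\ldots,F_J$. The quantile function $F_j^{-1}$ is characterized on $(0,1)$ by the equivalence $F_j^{-1}(t)\le x\Leftrightarrow t\le F_j(x)$. The Wasserstein distance $W_2$ between two laws is the $L^2(0,1)$ distance between their quantile functions. Hence the infimum in the variation
$$
V_2^2(\mu_1,\ldots,\mu_J)=\inf_\eta\frac1J\sum_{j=1}^JW_2^2(\mu_j,\eta)
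$$
is attained at the law whose quantile function is the average of the $F_j^{-1}$, the barycenter of \cite{AguehCarlier}.

If $\varphi=(\varphi_1,\ldots,\varphi_J)$ consists of continuous nondecreasing functions, the image of $\mu_j$ under $\varphi_j$ has quantile function $\varphi_j\circ F_j^{-1}$. With $F_B^{-1}(\varphi)=J^{-1}\sum_j\varphi_j\circ F_j^{-1}$, the variation of the warped laws is
\begin{equation}\label{eq:U}
U(\varphi)=\frac1J\sum_{j=1}^J\int_0^1\big\{\varphi_j\circ F_j^{-1}-F_B^{-1}(\varphi)\big\}^2
=\frac1{J^2}\sum_{j<k}\int_0^1\big(\varphi_j\circ F_j^{-1}-\varphi_k\circ F_k^{-1}\big)^2 .
\end{equation}
We write $U_n$ for the same function computed from the empirical distribution functions $F_{n,j}$ of $J$ independent iid samples of size $n$. For $\G=\G_1\times\cdots\times\G_J$, the minimal alignment cost, its empirical version and the set of optimal alignments are
$$
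A(\G)=\inf_\G U,\qquad A_n(\G)=\inf_\G U_n,\qquad \Gamma=\{\varphi\in\G:\,U(\varphi)=A(\G)\}.
$$
Below, $\rightsquigarrow$ denotes weak convergence and $B_1,\ldots,B_J$ are independent Brownian bridges.

\section{Central limit theorem for nonparametric deformation models\label{sec:3}}

We begin with the distributions. Set
$$
w(t)=\{\min(t,1-t)\}^{1/4},\qquad w_j=w\circ F_j,\qquad I_j=\{x:\,0<F_j(x)<1\}.
$$
We assume that, for each $j$,
\begin{equation}\label{hyp:law}
\mbox{the support of $\mu_j$ is an interval and }\int_\R w_j(x)\,dx<\infty .
\end{equation}
By Markov's inequality, the integral is finite if $\mu_j$ has a moment of some order $r>4$.

As for the warping functions, we assume that there is a constant $K$ such that each $\G_j$ is nonempty, closed under pointwise convergence, and
\begin{equation}\label{hyp:class}
|\varphi_j(0)|\le K,\qquad 0\le\varphi_j(y)-\varphi_j(x)\le K(y-x)\quad\mbox{for all } \varphi_j\in\G_j \mbox{ and } x\le y.
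\end{equation}
We give $\G$ the topology of pointwise convergence. It is compact and metrizable by the Arzel\`a--Ascoli theorem. The functions $U$ and $U_n$ are continuous by dominated convergence, so $\Gamma$ is nonempty and compact.

\begin{theo}\label{th:main}
Set $C(\varphi)=\{c_1(\varphi)+\cdots+c_J(\varphi)\}/J$, where
$$
c_j(\varphi)=2\int_{I_j}\varphi_j'\,\big\{\varphi_j-F_B^{-1}(\varphi)\circ F_j\big\}\,B_j\circ F_j .
$$
Under assumptions \eqref{hyp:law}--\eqref{hyp:class}, $C$ is a centered Gaussian process with almost surely continuous trajectories, and $\sqrt n\,(U_n-U)\rightsquigarrow C$ in the space of continuous functions on $\G$. Moreover,
$$
\sqrt n\,\{A_n(\G)-A(\G)\}\rightsquigarrow\min_{\varphi\in\Gamma}C(\varphi).
$$
\end{theo}

Let us check that this contains Theorem~4 of \cite{BGLL}. There, $\mu_j$ has a positive density $f_j$ on an interval and a moment of order $r>4$, which gives \eqref{hyp:law}. The class $\G_j$ consists of increasing $C^1$ functions and is compact for the norm
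$$
\|h\|_{\mathcal H_j}=\sup|h'|+\{\E|h(X_{1,j})|^{p_0}\}^{1/p_0},\qquad p_0\ge2 .
$$
(If the supremum is taken over the support only, extend the functions by constants outside it; this changes none of the quantities above.) Since $|h(x)|\le(1+\E|x-X_{1,j}|)\,\|h\|_{\mathcal H_j}$, convergence in this norm implies pointwise convergence. Thus $\G_j$ is closed under pointwise convergence and satisfies \eqref{hyp:class}, and the trajectories of $C$ are also continuous for the norm. Finally, the substitution $x=F_j^{-1}(t)$ gives
$$
c_j(\varphi)=2\int_0^1\varphi_j'\circ F_j^{-1}\,\big\{\varphi_j\circ F_j^{-1}-F_B^{-1}(\varphi)\big\}\frac{B_j}{f_j\circ F_j^{-1}},
$$
which is the expression in \cite{BGLL}. The other hypotheses made there are not needed. These are the Cs\"org\H o--R\'ev\'esz condition on $f_j$, the integrability condition on $1/(f_j\circ F_j^{-1})$ and the equicontinuity of the derivatives $\varphi_j'$.

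Theorem~\ref{th:main} comes from a deterministic fact. Let $\LL$ be the separable Banach space of vectors $h=(h_1,\ldots,h_J)$, with $h_j$ a measurable function on $I_j$, such that $\|h\|=\sum_j\int_{I_j}|h_j|/w_j<\infty$. For $h\in\LL$, set
$$
L_h(\varphi)=\frac2J\sum_{j=1}^J\int_{I_j}\varphi_j'\,\big\{\varphi_j-F_B^{-1}(\varphi)\circ F_j\big\}\,h_j .
$$
Write $F=(F_1,\ldots,F_J)$. We call a vector $\hat F$ of distribution functions \emph{admissible} if each $\hat F_j$ has a finite second moment and equals $F_j$ outside $I_j$, and $F-\hat F\in\LL$. We denote by $\hat U$ the function \eqref{eq:U} computed from $\hat F$.

\begin{prop}\label{prop:diff}
Under assumptions \eqref{hyp:law}--\eqref{hyp:class}, $h\mapsto L_h$ is a bounded linear map from $\LL$ to the continuous functions on $\G$. If $\hat F_n$ is admissible, $0<\delta_n\to0$ and $h_n=(F-\hat F_n)/\delta_n\to h$ in $\LL$, then
$$
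\frac{\hat U_n-U}{\delta_n}\to L_h\ \mbox{ uniformly on }\G,\qquad\qquad
\frac{\min_\G\hat U_n-\min_\G U}{\delta_n}\to\min_\Gamma L_h .
$$
\end{prop}

The sampling scheme enters only through the limit of $h_n$. For instance, if the samples have sizes $n_j$ with $n_j/n\to\gamma_j\in(0,\infty)$, Theorem~\ref{th:main} holds with $B_j/\sqrt{\gamma_j}$ in place of $B_j$. We note also that when $J=2$ and each class contains only the identity, the theorem gives asymptotic normality of the empirical quadratic transportation cost, centered at its population value, with no assumption on densities.

\section{Limit theorem for semiparametric deformation models\label{sec:4}}

When the model holds, $C$ vanishes on $\Gamma$ and a finer result is needed. Consider increasing invertible functions $\varphi_\lambda$ indexed by a compact set $\Lambda\subset\R^p$. Put $\Theta=\Lambda^J$, regard $U$ and $U_n$ as functions on $\Theta$, and let $\hat\theta_n$ be a measurable minimizer of $U_n$, so that $A_n(\Theta)=U_n(\hat\theta_n)$. We assume that $X_{i,j}=\varphi_{\theta_j^*}^{-1}(\varepsilon_{i,j})$, where the $\varepsilon_{i,j}$ are iid copies of a variable $\varepsilon$ with distribution function $G$, and that
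\begin{equation}\label{hyp:ident}
\theta^*\mbox{ is interior to $\Theta$ and is the only minimizer of }U .
\end{equation}
Let $\psi_j(\lambda,x)=\varphi_\lambda\{\varphi_{\theta_j^*}^{-1}(x)\}$, and let $D$ denote differentiation in the parameter. We require that, for each $j$ and some $r>4$,
\begin{equation}\label{hyp:smooth}
\psi_j\mbox{ is }C^2\quad\mbox{and}\quad
\E\sup_{\lambda\in\Lambda}\big\{|\psi_j(\lambda,\varepsilon)|+\|D\psi_j(\lambda,\varepsilon)\|+\|D^2\psi_j(\lambda,\varepsilon)\|\big\}^r<\infty .
\end{equation}
The errors are assumed to have a density $g$ which is positive and $C^1$ on an open interval and vanishes outside it. On that interval we require
\begin{equation}\label{hyp:CR}
\gamma=\sup_x\frac{G(x)\{1-G(x)\}|g'(x)|}{g(x)^2}<\infty .
\end{equation}
For the last claim below we also need
\begin{equation}\label{hyp:J2}
\int_0^1\frac{t(1-t)}{g^2\{G^{-1}(t)\}}\,dt<\infty .
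\end{equation}
Set $\dot\psi_j(t)=D\psi_j\{\theta_j^*,G^{-1}(t)\}$ and $\tilde B_j=B_j-(B_1+\cdots+B_J)/J$. The Hessian $\Sigma$ of $U$ at $\theta^*$ and the Gaussian vector $Y$ are given in blocks by
$$
\Sigma_{j,k}=\frac2J\Big(\one\{j=k\}-\frac1J\Big)\int_0^1\dot\psi_j\dot\psi_k^\top,\qquad
Y_j=\frac2J\int_0^1\dot\psi_j\,\frac{\tilde B_j}{g\circ G^{-1}} .
$$

\begin{theo}\label{th:semi}
Under assumptions \eqref{hyp:ident}--\eqref{hyp:CR}, $\hat\theta_n\to\theta^*$ almost surely. If $\Sigma$ is invertible, then $\sqrt n\,(\hat\theta_n-\theta^*)\rightsquigarrow\Sigma^{-1}Y$. If \eqref{hyp:J2} holds as well, then
$$
nA_n(\Theta)\rightsquigarrow\frac1J\sum_{j=1}^J\int_0^1\bigg(\frac{\tilde B_j}{g\circ G^{-1}}\bigg)^2-\frac12Y^\top\Sigma^{-1}Y .
$$
\end{theo}

This is Theorem~6 of \cite{BGLL}, with $\Sigma$ read as the Hessian used in the proof there, and without the boundedness and equicontinuity assumed there for $\partial\psi_j/\partial x$. The Taylor expansion in our proof is the usual one, as in \cite{BGLL}. What replaces the strong approximation is a moment bound for the quantile process in $L^q(0,1)$. Up to its constant this bound is in Section~5 of \cite{BobkovLedoux}, and we include a direct proof. For versions of the resulting weak convergence, see \cite{BGU,BeareKaji,Survey}.

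\section*{Appendix}

\subsection*{A. Proofs of the results in Section~\ref{sec:3}}

Since the support of $\mu_j$ is an interval, $F_j$ is strictly increasing on $I_j$, $F_j^{-1}$ is continuous, and $F_j^{-1}\{F_j(x)\}=x$ on $I_j$. If $x$ lies strictly between $F_k^{-1}(1/2)$ and $F_k^{-1}(t)$, then $w_k(x)\ge w(t)$. Therefore $w(t)\,|F_k^{-1}(t)-F_k^{-1}(1/2)|\le\int w_k$. With \eqref{hyp:class}, this gives a constant $c$ such that, for all $j,k$ and $\varphi\in\G$,
\begin{equation}\label{eq:size}\tag{A.1}
\big|\varphi_j-\varphi_k\circ F_k^{-1}\circ F_j\big|\le c/w_j\quad\mbox{on }I_j .
\end{equation}

Given an admissible $\hat F$ and $j<k$, set $\Delta(x,y)=F_j(x)-F_k(y)$ and $\hat\Delta(x,y)=\hat F_j(x)-\hat F_k(y)$. The error in the linearization of the positive part at $\Delta$ is
$$
R_{j,k}=\hat\Delta^+-\hat\Delta\,\one\{\Delta>0\}.
$$
It equals $\hat\Delta^+$ where $\Delta\le0$ and $(-\hat\Delta)^+$ where $\Delta>0$. In particular it vanishes where $\Delta\hat\Delta>0$. It also vanishes outside $I_j\times I_k$, because $\hat F_j=F_j\in\{0,1\}$ outside $I_j$, and likewise for $k$.

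\begin{lem}\label{lem:dom}
For $(x,y)\in I_j\times I_k$,
$$
0\le R_{j,k}(x,y)\le\frac{w_k(y)}{w_j(x)}\,|F_j(x)-\hat F_j(x)|+\frac{w_j(x)}{w_k(y)}\,|F_k(y)-\hat F_k(y)| .
$$
\end{lem}

\noindent\textit{Proof.} By symmetry, it suffices to show that for $0<u\le v<1$ and $\hat u,\hat v\in[0,1]$,
$$
\hat u-\hat v\le\frac{w(v)}{w(u)}\,|\hat u-u|+\frac{w(u)}{w(v)}\,|\hat v-v| .
$$
Replacing $(u,v,\hat u,\hat v)$ by $(1-v,1-u,1-\hat v,1-\hat u)$ changes neither side, so we may assume that $u+v\le1$. Then $u=w(u)^4\le w(v)^4\le v$, whence $u/v\le w(u)/w(v)\le1$. The claim follows from
$$
\hat u-\hat v\le\hat u-\frac uv\,\hat v=(\hat u-u)-\frac uv\,(\hat v-v).\eqno\Box
$$

\begin{lem}\label{lem:exp}
For every admissible $\hat F$ and every $\varphi\in\G$,
\begin{equation}\label{eq:exp}\tag{A.2}
\hat U(\varphi)-U(\varphi)=L_{F-\hat F}(\varphi)+\frac2{J^2}\sum_{j<k}\iint\varphi_j'(x)\varphi_k'(y)R_{j,k}(x,y)\,dx\,dy .
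\end{equation}
\end{lem}

\noindent\textit{Proof.} The integrals converge absolutely by \eqref{eq:size} and Lemma~\ref{lem:dom}. If each $\varphi_j(x)$ is replaced by $\varphi_j(x)+\epsilon x$, both sides become polynomials in $\epsilon>0$. We may therefore assume that the $\varphi_j$ are increasing Lipschitz bijections of $\R$.

For real $a$ and $b$, the set of $(s,s')$ with $a\le s\le s'<b$ or $b\le s'<s<a$ has area $(a-b)^2/2$. Take $a=\varphi_j\{F_j^{-1}(t)\}$ and $b=\varphi_k\{F_k^{-1}(t)\}$, and substitute $s=\varphi_j(x)$, $s'=\varphi_k(y)$. Put $\chi(x,y)=\one\{\varphi_j(x)>\varphi_k(y)\}$. The condition on $(s,s')$ becomes $F_k(y)<t\le F_j(x)$ where $\chi=0$, and $F_j(x)<t\le F_k(y)$ where $\chi=1$. These sets of $t$ have lengths $\Delta^+$ and $\Delta^+-\Delta$. Integrating in $t$, we get
$$
\int_0^1\big(\varphi_j\circ F_j^{-1}-\varphi_k\circ F_k^{-1}\big)^2=2\iint\varphi_j'(x)\varphi_k'(y)\,(\Delta^+-\chi\Delta)\,dx\,dy .
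$$
The same formula holds for $\hat F$, with the same $\chi$, and
$$
(\hat\Delta^+-\chi\hat\Delta)-(\Delta^+-\chi\Delta)=(\hat\Delta-\Delta)\big(\one\{\Delta>0\}-\chi\big)+R_{j,k} .
$$
In each variable, $\one\{\Delta>0\}-\chi$ is the difference of the indicators of two nested half-lines. Thus it has constant sign in each variable and, for $x\in I_j$ and $y\in I_k$ respectively,
\begin{align*}
\int\varphi_k'(y)\big(\one\{\Delta>0\}-\chi\big)\,dy&=\varphi_k\circ F_k^{-1}\circ F_j(x)-\varphi_j(x),\\
\int\varphi_j'(x)\big(\one\{\Delta>0\}-\chi\big)\,dx&=\varphi_k(y)-\varphi_j\circ F_j^{-1}\circ F_k(y).
\end{align*}
Now $\hat\Delta-\Delta=(F_k-\hat F_k)(y)-(F_j-\hat F_j)(x)$. By Fubini's theorem, which \eqref{eq:size} justifies, the term $(\hat\Delta-\Delta)(\one\{\Delta>0\}-\chi)$ contributes
$$
2\int_{I_j}\varphi_j'\,\big(\varphi_j-\varphi_k\circ F_k^{-1}\circ F_j\big)(F_j-\hat F_j)
+2\int_{I_k}\varphi_k'\,\big(\varphi_k-\varphi_j\circ F_j^{-1}\circ F_k\big)(F_k-\hat F_k).
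$$
Summing over $j<k$ and dividing by $J^2$, as in \eqref{eq:U}, gives $L_{F-\hat F}(\varphi)$. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:diff}.}
By \eqref{eq:size}, $\sup_\G|L_h|\le2Kc\|h\|$. Let $\varphi^m\to\varphi$ in $\G$. The functions $\{\varphi_j^m-F_B^{-1}(\varphi^m)\circ F_j\}h_j$ converge in $L^1(I_j)$, by \eqref{eq:size} and dominated convergence. The derivatives $(\varphi^m_j)'$ converge to $\varphi_j'$ weak-$*$ in $L^\infty$, since they are uniformly bounded and their integrals over bounded intervals converge. Hence $L_h$ is continuous on $\G$.

Let $R_n$ be the kernel $R_{j,k}$ associated with $\hat F_n$. Lemma~\ref{lem:dom} bounds $R_n/\delta_n$ by
$$
S_n(x,y)=w_k(y)\frac{|h_{n,j}(x)|}{w_j(x)}+w_j(x)\frac{|h_{n,k}(y)|}{w_k(y)},
$$
which converges in $L^1(I_j\times I_k)$ to some function $S$, by \eqref{hyp:law}. For each $x$, at most one $y\in I_k$ satisfies $\Delta(x,y)=0$. Also, the monotone functions $\hat F_{n,j}$ converge to $F_j$ in $L^1$, hence at every continuity point of $F_j$, and likewise for $k$. So at almost every point of $I_j\times I_k$ we have $\Delta\hat\Delta_n>0$, and thus $R_n=0$, for all large $n$. By dominated convergence,
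$$
\frac1{\delta_n}\iint R_n\le\iint|S_n-S|+\iint S\,\one\{R_n>0\}\to0 .
$$
As $0\le\varphi_j'\varphi_k'\le K^2$, it follows from \eqref{eq:exp} that $Z_n=(\hat U_n-U)/\delta_n\to L_h$ uniformly on $\G$.

Finally, let $\varphi^n$ minimize $\hat U_n$. Then
$$
Z_n(\varphi^n)\le\frac{\min_\G\hat U_n-\min_\G U}{\delta_n}\le\min_\Gamma Z_n .
$$
The right-hand side tends to $\min_\Gamma L_h$. Since $\hat U_n\to U$ uniformly, every cluster point of $\varphi^n$ in the compact set $\G$ lies in $\Gamma$. Hence the lower limit of the left-hand side is at least $\min_\Gamma L_h$. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem~\ref{th:main}.}
The functions $x\mapsto F_j(x)-\one\{X_{i,j}\le x\}$ are iid centered elements of the Hilbert space $L^2(I_j,w_j^{-3}dx)$. Their expected squared norm is
$$
\int_{I_j}F_j(1-F_j)\,w_j^{-3}\le\int w_j<\infty .
$$
Normalized sums of iid centered square integrable elements of a separable Hilbert space converge weakly to the centered Gaussian element with the same covariance; see Section~1.8 in \cite{vdVW}. Here that element is $B_j\circ F_j$. By the Cauchy--Schwarz inequality, $(\int|h_j|/w_j)^2\le\int w_j\int h_j^2w_j^{-3}$. Thus the $J$ Hilbert spaces embed continuously in $\LL$ and, by independence,
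$$
\sqrt n\,(F_j-F_{n,j})_{1\le j\le J}\rightsquigarrow Z=(B_j\circ F_j)_{1\le j\le J}\quad\mbox{in }\LL .
$$
The process $C=L_Z$ is a bounded linear image of $Z$, so it is centered Gaussian with continuous trajectories.

The extended continuous mapping theorem (Theorem~1.11.1 in \cite{vdVW}) states the following. If $T_n(h_n)\to T(h)$ whenever $h_n$ is in the domain of $T_n$ and $h_n\to h$, also along subsequences, then $T_n(H_n)\rightsquigarrow T(H)$ whenever $H_n$ takes values in the domain of $T_n$ and converges weakly to a separable limit $H$. The empirical distribution functions are almost surely admissible, so both limits follow from Proposition~\ref{prop:diff} with $\delta_n=n^{-1/2}$. \hfill$\Box$

\subsection*{B. Proof of the result in Section~\ref{sec:4}}

Let $E_n$ and $V_n$ be the empirical distribution and quantile functions of iid uniform variables $\xi_1,\ldots,\xi_n$. We use the classical fact that $\sqrt n\,\{V_n(t)-t\}$ converges weakly, for the uniform norm, to a Brownian bridge $B$; see Chapter~3 in \cite{ShorackWellner}. For $h\in C^1(0,1)$, set $N_q(h)=\int_0^1\{t(1-t)\}^{q/2}|h'(t)|^q\,dt$.

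\begin{lem}\label{lem:Lq}
If $1<q\le2$, $Q\in C^1(0,1)$ and $N_q(Q)<\infty$, then $\sqrt n\,(Q\circ V_n-Q)\rightsquigarrow Q'B$ in $L^q(0,1)$.
\end{lem}

\noindent\textit{Proof.} We first show that, for every $h\in C^1(0,1)$,
\begin{equation}\label{eq:moment}\tag{B.1}
\E\,\big\|\sqrt n\,(h\circ V_n-h)\big\|_q^q\le3N_q(h).
\end{equation}
Apart from endpoints, $s$ lies between $t$ and $V_n(t)$ exactly when $t$ lies in the interval $T_s$ between $s$ and $E_n(s)$. By H\"older's inequality and Fubini's theorem,
$$
\E\,\|h\circ V_n-h\|_q^q\le\int_0^1|h'(s)|^q\kappa_q(s)\,ds,\qquad \kappa_q(s)=\E\int_{T_s}|V_n(t)-t|^{q-1}dt .
$$
Put $\sigma^2=s(1-s)/n$. Then $\kappa_1(s)=\E|E_n(s)-s|\le\sigma$. Since $\int_0^{E_n(s)}V_n=n^{-1}\sum_i\xi_i\one\{\xi_i\le s\}$ has mean $s^2/2$, and $\E E_n(s)^2=s^2+\sigma^2$,
$$
\kappa_2(s)=\E\int_s^{E_n(s)}\{t-V_n(t)\}\,dt=\frac{\sigma^2}2+\int_0^s\{\E V_n(t)-t\}\,dt .
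$$
The last integrand is $\lceil nt\rceil/(n+1)-t$. It is at most $1/n$ in absolute value and integrates to zero over $(0,1)$, so the last integral is at most $\min(s,1-s)/n\le2\sigma^2$. By H\"older's inequality again, $\kappa_q\le\kappa_1^{2-q}\kappa_2^{q-1}\le3\sigma^q$, which proves \eqref{eq:moment}.

If $h'$ has compact support, it is uniformly continuous. The mean value theorem and the convergence of the uniform quantile process then give $\sqrt n\,(h\circ V_n-h)\rightsquigarrow h'B$. We can choose such an $h$ with $N_q(Q-h)$ arbitrarily small. Replacing $Q$ by $h$ changes the process by at most $3N_q(Q-h)$ in $q$th mean, uniformly in $n$, by \eqref{eq:moment}. It changes the limit by $\E\|(Q'-h')B\|_q^q\le N_q(Q-h)$. The lemma follows. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem~\ref{th:semi}.}
Let $Q=G^{-1}$, so that $Q'=1/(g\circ Q)$. Let $Q_{n,j}$ be the empirical quantile function of $\varepsilon_{1,j},\ldots,\varepsilon_{n,j}$; it has the form $Q\circ V_n$. Then
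$$
U_n(\theta)=\frac1J\sum_{j=1}^J\int_0^1\Big\{\psi_j(\theta_j,Q_{n,j})-\frac1J\sum_{k=1}^J\psi_k(\theta_k,Q_{n,k})\Big\}^2 .
$$
Let $\zeta$ be $\psi_j$ or one of its derivatives of order one or two in $\lambda$, and let $M(x)=\sup_\lambda|\zeta(\lambda,x)|$, a continuous function. Almost surely, $Q_{n,j}\to Q$ pointwise and, by the strong law of large numbers, $\int M^4\circ Q_{n,j}\to\int M^4\circ Q<\infty$. On this event, the generalized dominated convergence theorem gives
\begin{equation}\label{eq:L4}\tag{B.2}
\zeta(\lambda_n,Q_{n,j})\to\zeta(\lambda,Q)\ \mbox{ in }L^4(0,1)\quad\mbox{whenever }\lambda_n\to\lambda .
\end{equation}
Hence $U_n\to U$ uniformly on $\Theta$, and $\hat\theta_n\to\theta^*$ by \eqref{hyp:ident}. Differentiating $U_n$ twice and using $\psi_j(\theta_j^*,x)=x$, we also get from \eqref{eq:L4} that $D^2U_n(\theta_n)\to\Sigma$ whenever $\theta_n\to\theta^*$.

Next, $N_{4/3}(Q)<\infty$. Indeed, \eqref{hyp:CR} gives $|(\ln Q')'(t)|\le2\gamma/t$ for $t\le1/2$, so that $Q'(t)\le4^\gamma Q'(s)$ for $t/2\le s\le t$. Since $\E|\varepsilon|^r<\infty$ by \eqref{hyp:smooth}, it follows that
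$$
tQ'(t)\le2\cdot4^\gamma\{Q(t)-Q(t/2)\}=O(t^{-1/r}).
$$
The integrand of $N_{4/3}(Q)$ is therefore $O(t^{-2/3-4/(3r)})$ near $0$, which is integrable because $r>4$. The same argument applies near $1$.

Put $v_{n,j}=\sqrt n\,(Q_{n,j}-J^{-1}\sum_kQ_{n,k})$ and $Y_n=\sqrt n\,DU_n(\theta^*)$. Then
$$
Y_{n,j}=\frac2J\int_0^1D\psi_j(\theta_j^*,Q_{n,j})\,v_{n,j},\qquad nU_n(\theta^*)=\frac1J\sum_{j=1}^J\int_0^1v_{n,j}^2 .
$$
By Lemma~\ref{lem:Lq} and independence, $(v_{n,j})_j\rightsquigarrow(Q'\tilde B_j)_j$ in $L^{4/3}$. With \eqref{eq:L4} and H\"older's inequality, this gives $Y_n\rightsquigarrow Y$. Almost surely $DU_n(\hat\theta_n)=0$ for large $n$. If $\Sigma$ is invertible, Taylor's formula now yields
$$
\sqrt n\,(\hat\theta_n-\theta^*)=-\Sigma^{-1}Y_n+o_P(1),\qquad
nA_n(\Theta)=nU_n(\theta^*)-\frac12Y_n^\top\Sigma^{-1}Y_n+o_P(1).
$$
The first relation proves the second claim, since $Y$ and $-Y$ have the same law. Under \eqref{hyp:J2}, Lemma~\ref{lem:Lq} applies with $q=2$. Then $nU_n(\theta^*)$ and $Y_n$ converge jointly, and the second relation proves the last claim. \hfill$\Box$

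\end{document}
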